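\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent\textsc{#1:}}
\newcommand{\done}{$\blacksquare$}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Inefficiency of Constant Bias Adjustment]{Local Asymptotic Minimax
Estimation of Nonregular Parameters and the Inefficiency of Constant Bias
Adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a piecewise linear function of a translation-scale equivariant transform
of a $d$-dimensional regular parameter, Song (2014a) states that a plug-in
estimator with a constant bias adjustment is local asymptotic minimax. This
paper shows that the statement is false in general. A nonzero constant
adjustment is never minimax. Under squared error loss, and under general
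convex losses for maps built from sums, maxima and minima, Song's bound is
correct if and only if the unadjusted plug-in estimator already attains the
efficiency bound of the hardest linear piece. This always happens for $d=2$,
and fails for the maximum of three or more tied, equally precise parameters.
Under squared error loss, the largest factor by which Song's bound exceeds the
true minimax risk is asymptotic to $C\sqrt d$, with an explicit constant
$C\approx3.03$. For the maximum of $d$ parameters, the minimax risk is found
to second order.

\medskip\noindent\textsc{Key words.} Nonregular Parameters; Directional
Differentiability; Plug-in Estimators; Local Asymptotic Minimax Estimation.

\medskip\noindent\textsc{AMS Classification.} 62C20, 62F12.
\end{abstract}
\maketitle

\section{Introduction}

This paper studies how well one can estimate
\begin{equation}
\theta=(f\circ g)(\beta), \label{th}
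\end{equation}
where $\beta\in\R^d$ is regular, $g$ is equivariant under translation and
scaling, and $f$ is piecewise linear. Two examples are typical.

\head{Example 1 (The Best of Several Treatments)} If $\beta_j$ is the average
effect of treatment $j$, the best attainable effect is $\theta=\max_j\beta_j$.
It has no influence function when several treatments are tied (Hirano and
Porter (2012)). \done

\head{Example 2 (Intersection Bounds)} Monotonicity restrictions such as those
of Manski and Pepper (2000) give several lower bounds $\beta_j$ for one
quantity. If that quantity is known to be nonnegative, the combined bound is
$\theta=\max\{\max_j\beta_j,0\}$. \done\bigskip

Blumenthal and Cohen (1968) showed that the larger of two independent normal
observations with equal variances is minimax for the larger mean. The main
result of Song (2014a, Theorems 1--4), extended in Song (2014b), is a broad
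asymptotic analogue. It states that the local asymptotic minimax risk for
(\ref{th}), over all estimators, is the smallest risk $B^*$ available to
estimators of the form
\begin{equation}
f\big(g(\hat\beta)+c/\sqrt n\big), \label{song}
\end{equation}
with $\hat\beta$ efficient and $c$ constant. For general directionally
differentiable maps, Fang (2014) optimizes within a class of plug-in
estimators, and Ponomarev (2022) proposes estimators with constant adjustments
both inside and outside the map. Takatsu and Kuchibhotla (2024) give lower
bounds of van Trees type that hold for all estimators.

This paper finds that $B^*$ can be beaten. Let $R^*$ be the true local
asymptotic minimax risk, which is the minimax risk of the Gaussian limit
experiment (Theorem 1). Let $V$ be the largest classical efficiency bound among
the linear pieces of the local parameter. Then $V\le R^*\le B^*$. The main
result, Theorem 2, shows that (\ref{song}) is never minimax with $c\ne0$. It
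also shows that $R^*=B^*$ only when the estimator with $c=0$ has maximal risk
$V$. This last statement is proved for every $g$ under squared error loss, and
for general convex losses when $g$ is a difference of sublinear maps. Thus
Song's theorem is true for $d=2$ and false for each $d\ge3$, whatever the loss
in our class. Under squared error loss, an additional adjustment inside the
map does not repair it (Theorem 3).

The paper then measures the gain over (\ref{song}) under squared error loss.
Theorem 4 gives the largest possible ratio $B^*/R^*$ as $d\to\infty$, with the
sharp constant. Theorem 5 gives $R^*$ to second order for the maximum, with an
explicit rule that attains it.

Section 2 describes the set-up. Section 3 states the risk bound and the main
result, and Section 4 compares the risks. The proofs are in the Appendix.

\section{Equivariant Transforms of a Regular Parameter}

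The set-up is that of Song (2014a). Let $d\ge2$ and let $\mathbf 1$ be the
vector of ones. Throughout, $Z$ is a standard normal vector whose dimension is
clear from the context, $\phi$ is its density, and $N$ is an independent
standard normal scalar with distribution function $\Phi$. For a map $\chi$ on
a Euclidean space, write
\[
S_y\chi\equiv\chi(y+\cdot)-\chi(y).
\]

\head{Assumption 1} (i) The map $g:\R^d\to\R$ is Lipschitz and has one-sided
directional derivatives everywhere. For $c\in\R$ and $u\ge0$, we have
$g(x+c\mathbf 1)=g(x)+c$ and $g(ux)=ug(x)$.

\noindent(ii) The map $f:\R\to\R$ is continuous and piecewise linear with at
most one kink.\bigskip

The observations are i.i.d. The tangent set $H$ at the true distribution $P_0$
is a linear subspace of $L_2(P_0)$, with closure $\bar H$. For $h\in H$, let
$P_{n,h}$ be the law of the sample at the point $1/\sqrt n$ of a path that is
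differentiable in quadratic mean with score $h$. Let $\beta_n(h)$ be the value
of $\beta$ there, and $\beta_0$ its value at $P_0$.

\head{Assumption 2} There are $\dot\beta_1^*,\dots,\dot\beta_d^*\in\bar H$,
with invertible Gram matrix $\Sigma$, such that
$\sqrt n(\beta_n(h)-\beta_0)\to\dot\beta(h)\equiv
(\langle\dot\beta_j^*,h\rangle)_{j\le d}$ for each $h\in H$.\bigskip

Let $\tilde g_0$ be the directional derivative of $g$ at $\beta_0$. It is
Lipschitz and translation-scale equivariant (Song (2014a), Lemma 1). Let $s$
be the larger of the absolute one-sided slopes of $f$ at $g(\beta_0)$. All the
risk bounds vanish if $s=0$, so we assume $s>0$. Define
\[
\psi(x)\equiv s\,\tilde g_0(\Sigma^{1/2}x),\qquad
L\equiv\operatorname*{ess\,sup}_x\|\nabla\psi(x)\|.
\]
Thus $L$ is the Lipschitz constant of $\psi$. In Example 1, $L^2$ is the
largest $\Sigma_{jj}$ among the treatments tied for the best.

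\section{Local Asymptotic Minimax Estimators}

\subsection{Loss Functions and Risk Bounds}

The loss from an error $t$ is $\ell(t)\equiv\tau(|t|)$.

\head{Assumption 3} The map $\tau$ is nondecreasing and convex on
$[0,\infty)$, is not identically zero, and satisfies $\tau(0)=0$ and
$\tau(x)\le Ce^{Cx}$ for some $C$.\bigskip

Convexity is also assumed in the corrected version of Song (2014a). The growth
condition is added here. A \textit{rule} is a measurable map $T:\R^d\to\R$. For
a continuous map $\chi$ and $Q\subset\R^d$, let
\[
R_Q(\chi)\equiv\inf_T\sup_{r\in Q}\E\,\ell\big(T(r+Z)-\chi(r)\big),\qquad
R(\chi)\equiv R_{\R^d}(\chi).
\]
A rule is \textit{minimax for} $\chi$ if its maximal risk is $R(\chi)$. Define
\begin{gather*}
R^*\equiv R(\psi),\qquad V\equiv\E\,\ell(LN),\\
B(c)\equiv\sup_{r\in\R^d}\E\,\ell\big(\psi(r+Z)+c-\psi(r)\big),\qquad
B^*\equiv\inf_{c\in\R}B(c).
\end{gather*}
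The number $B^*$ is the bound $\inf_cB(c;s)$ of Song (2014a).

\head{Lemma 1} \textit{Under Assumptions 1--3, $V\le R^*\le B^*<\infty$, and
the infimum defining $B^*$ is attained.}\bigskip

Write $F\equiv f\circ g$, $\tau_M\equiv\min\{\tau,M\}$, and
$H_{n,b}\equiv\{h\in H:\|\beta_n(h)-\beta_0\|\le b/\sqrt n\}$. The local
maximal risk of an estimator $\hat\theta$ is
\[
\mathcal R_{n,b,M}(\hat\theta)\equiv\sup_{h\in H_{n,b}}
\E_h\,\tau_M\big(\sqrt n\,|\hat\theta-F(\beta_n(h))|\big),
\]
where $\E_h$ is expectation under $P_{n,h}$.

\head{Assumption 4} There are estimators $\hat\beta$ and $\hat\Sigma\ge0$ such
that for each $b$ and each sequence $h_n\in H_{n,b}$, under $P_{n,h_n}$,
$\sqrt n(\hat\beta-\beta_n(h_n))\overset d\to N(0,\Sigma)$ and
$\hat\Sigma\to\Sigma$ in probability.\bigskip

We replace the constant in (\ref{song}) by a functional of the shape of $F$
near $\hat\beta$. Fix $K\ge1$, let $Q=[-2K,2K]^d$, and let $\|\cdot\|_Q$ be
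the supremum norm on $Q$.

\head{Lemma 2} \textit{Under Assumption 3, there is a continuous map
$t_K:C(Q)\times\R^d\to\R$ such that $|t_K(\chi,x)|\le\|\chi\|_Q+1$ and}
\[
\sup_{r\in Q}\E\,\ell\big(t_K(\chi,r+Z)-\chi(r)\big)\le R_Q(\chi)+1/K.
\]

Put $\hat\chi_n(z)\equiv\sqrt n\{F(\hat\beta+\hat\Sigma^{1/2}z/\sqrt n)
-F(\hat\beta)\}$ and
\[
\hat\theta_K\equiv F(\hat\beta)+\frac{A_K(\hat\chi_n)}{\sqrt n},\qquad
A_K(\chi)\equiv\frac1{(2K)^d}\int_{[-K,K]^d}
\{\chi(y)+t_K(S_y\chi,-y)\}\,dy.
\]
This estimator averages nearly minimax rules over cubes centered near
$\hat\beta$. It uses no knowledge of $\beta_0$.

\head{Theorem 1} \textit{Suppose that Assumptions 1--3 hold.}

\noindent(i) \textit{Every sequence of estimators satisfies
$\sup_{b,M}\liminf_n\mathcal R_{n,b,M}(\hat\theta)\ge R^*$.}

\noindent(ii) \textit{If Assumption 4 also holds, then}
\[
\lim_{K\to\infty}\ \sup_{b,M}\ \limsup_{n\to\infty}
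\mathcal R_{n,b,M}(\hat\theta_K)=R^*.
\]
\textit{In the model $N(\beta,\Sigma)$, with $\hat\beta$ the sample mean and
$\hat\Sigma=\Sigma$, this also holds with $M=\infty$.}\bigskip

Part (i) is an instance of the H\'ajek--Le Cam bound. The role of Theorem 1 is
to reduce everything to the Gaussian experiment. In particular, whenever
$R^*<B^*$, the estimator $\hat\theta_K$ with $K$ large violates the lower
bound in Theorems 1 and 3 of Song (2014a) in the normal location model.

\subsection{Constant Bias Adjustment}

Call a map \textit{difference-sublinear} if it is the difference of two finite,
convex, positively homogeneous maps. This class contains the linear maps and
is closed under linear combinations and directional derivatives. It is also
closed under maxima and minima, because
$\max\{a-b,a'-b'\}=\max\{a+b',a'+b\}-(b+b')$. Hence it contains $\tilde g_0$ in
all the examples of Song (2014a). The following is the main result.

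\head{Theorem 2} \textit{Suppose that Assumptions 1--3 hold.}

\noindent(i) \textit{For every $c\ne0$, we have $B(c)>R^*$.}

\noindent(ii) \textit{Suppose that $\tau(x)=x^2$, or that $\tilde g_0$ is
difference-sublinear. Then}
\[
R^*=B^*\quad\textit{if and only if}\quad B(0)=V.
\]

Thus, whenever a constant adjustment lowers the maximal risk, a nonconstant
one lowers it further. Under squared error loss the argument needs no
translation equivariance, and it also covers adjustments inside the map.

\head{Theorem 3} \textit{Let $\tau(x)=x^2$, and let $\eta$ be any positively
homogeneous real map on a Euclidean space, with Lipschitz constant
$\lambda<\infty$. If $\eta(\cdot+u)+c$ is minimax for $\eta$ for some vector
$u$ and scalar $c$, then $R(\eta)=\lambda^2$.}\bigskip

The difficulty in both proofs is that a least favorable prior need not exist,
since prior mass may escape to infinity along the kinks. We therefore place
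the prior on the recentered maps $S_r\psi$, which lie in a compact set. The
device is borrowed from local weak convergence (Aldous and Steele (2004)).
Theorem 3 then follows by differentiating the risk in the noise level. The
other cases use the symmetry of the Gaussian kernel, in the spirit of the
reversible chains of Eaton (1992).

\head{Corollary 1} \textit{Suppose that Assumptions 1--3 hold.}

\noindent(i) \textit{If $d=2$, then $R^*=B^*=B(0)=V$.}

\noindent(ii) \textit{Let $g(x)=\max_jx_j$, and let $A$ be the set of indices
of the largest entries of $\beta_0$. If $\max_{j\in A}\Sigma_{jj}$ is attained
at three or more indices in $A$, then $R^*<B^*$. If also $\tau(x)=x^2$, no
rule of the form $\psi(\cdot+u)+c$ is minimax.}\bigskip

The conflict with Song (2014a) comes from the proof of Lemma 3 of that paper.
There the noise distribution in the convolution theorem is extracted along
probabilities that depend on $r$, and is afterwards treated as common to all
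$r$. This step is not one of the two addressed in the corrigendum.

\section{Risk Comparisons}

In this section $\tau(x)=x^2$.

\subsection{The Least Favorable Transform}

Let $\Lambda_d$ be the supremum of $B^*/R^*$ over all $f$, $g$, $\beta_0$ and
$\Sigma$ in dimension $d$. Define
\[
\omega(m)\equiv e^{-m^2/2}\,\E\sech(mN),\qquad
\xi\equiv\sup_{m>0}m\,\omega(m)\approx0.467.
\]

\head{Theorem 4} \textit{As $d\to\infty$,}
\[
\Lambda_d=\big(\sqrt2/\xi+o(1)\big)\sqrt d.
\]
\textit{The same is true with $B(0)$ in place of $B^*$.}\bigskip

So the inefficiency of (\ref{song}) is unbounded, and in the worst case the
best constant adjustment gains nothing to first order.

\subsection{The Maximum of Many Parameters}

Let $a_d\equiv\sqrt{2\log d}$ and $w_d\equiv\sqrt{2\log a_d}$. With
$x_{(1)}\ge x_{(2)}$ the two largest entries of $x$, define
\[
T_d(x)\equiv x_{(1)}-\frac{a_d+w_d}2\,
1\big\{x_{(1)}-x_{(2)}\le w_d^{-1/2}\big\}.
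\]

\head{Theorem 5} \textit{Let $\theta=\max_j\beta_j$ and $\Sigma=I_d$, and let
the entries of $\beta_0$ be equal. As $d\to\infty$,}
\[
2\sqrt{R^*}=\sqrt{2\log d}-\sqrt{\log\log d}+o(1),\qquad
2\sqrt{B^*}=\sqrt{2\log d}+o(1).
\]
\textit{The first expansion also holds for the maximal risk of $T_d$. In
particular, $B^*-R^*\sim(\frac12\log d\,\log\log d)^{1/2}$.}\bigskip

The rule $T_d$ is a selective bias reduction: it corrects the maximum only
when the leader is closely followed.

\section{Conclusion}

A plug-in estimator with a nonzero constant bias adjustment is never local
asymptotic minimax, and the best such estimator can lose a factor of about
$3.03\sqrt d$ in mean squared error. One case of the characterization remains
open. If the loss is not quadratic and $\tilde g_0$ is not
difference-sublinear, Theorem 2(i) still excludes every $c\ne0$, but this
paper does not exclude $R^*=B(0)>V$.

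\section{Appendix: Mathematical Proofs}

The letter $C$ denotes finite constants that may change from line to line. To
\textit{clip} a rule is to project its values onto an interval. If the interval
contains the target, the loss does not increase. Spaces of continuous maps
carry the topology of locally uniform convergence. Let $f_0$ be the directional
derivative of $f$ at $g(\beta_0)$, and let $\psi_0\equiv f_0(\psi/s)$. By the
chain rule,
\begin{equation}
\psi_n(x)\equiv\sqrt n\{F(\beta_0+\Sigma^{1/2}x/\sqrt n)-F(\beta_0)\}
\to\psi_0(x). \label{psin}
\end{equation}
The convergence is locally uniform, because the $\psi_n$ are uniformly
Lipschitz.

\head{Lemma A1} (i) \textit{For compact $Q$, the map $R_Q$ is continuous on
$C(Q)$.}

\noindent(ii) \textit{For Lipschitz $\chi$, $R(\chi)=\sup_IR_I(\chi)$, the
supremum being over finite sets $I$.}

\noindent(iii) $R(\psi_0)=R^*$.

\head{Proof} (i) For all targets in a bounded subset of $C(Q)$, the rules may
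be clipped to one bounded interval, and $\ell$ is Lipschitz on bounded sets.

(ii) Let $a$ be the supremum. It is finite, since the rule $\chi$ has bounded
risk. Take increasing finite sets $I_j\ni0$ with dense union, and bounded
rules $T_j$ with risk at most $a+1/j$ on $I_j$. As $\ell$ grows at least
linearly, $\sup_j\E|T_j(Z)|<\infty$. By the theorem of Koml\'os (1967), the
Ces\`aro means of a subsequence converge almost everywhere to a rule $T$.
Convexity and Fatou's lemma bound its risk by $a$ on $\bigcup_jI_j$. By Fatou's
lemma again, the risk $\int\ell(T(x)-\chi(r))\phi(x-r)dx$ is lower
semicontinuous in $r$. Hence it is at most $a$ everywhere.

(iii) As $f_0$ is $s$-Lipschitz, the rules $f_0(T/s)$ show that
$R(\psi_0)\le R^*$. On one of the two half-lines, $f_0$ is linear with slope
$\pm s$. So every finite $I$ has a translate $I'$ along
$\Sigma^{-1/2}\mathbf 1$ on which $\psi_0=\pm\psi$, with a fixed sign.
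Translation equivariance gives $R_I(\psi)=R_{I'}(\psi)\le R(\psi_0)$. Now apply
(ii). \done

\head{Proof of Lemma 1} The map $B$ is finite and convex and tends to infinity
with $|c|$, so it has a minimizer. Clearly $R^*\le B^*$. If $\psi$ is
differentiable at $x$, homogeneity shows that $S_{tx}\psi$ converges to the
linear map $z\mapsto\nabla\psi(x)^\top z$ as $t\to\infty$. Since
$R(S_{tx}\psi)=R^*$, Lemma A1(i)--(ii) bounds the minimax risk for this linear
map by $R^*$. That risk is $\E\,\ell(\|\nabla\psi(x)\|N)$ (van der Vaart
(1998), Proposition 8.6). Take the supremum over $x$. Note that this proof of
$V\le R^*$ uses only that $\psi$ is Lipschitz and homogeneous. \done

\head{Proof of Lemma 2} Given $\chi$, clip a nearly minimax rule to
$[-\|\chi\|_Q,\|\chi\|_Q]$ and mollify it. Since $\sup_{r\in Q}\phi(x-r)$ is
integrable, this gives a continuous rule satisfying both inequalities strictly.
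By Lemma A1(i), the same rule satisfies them for all targets in a neighborhood
of $\chi$. Both inequalities are preserved under convex combinations of rules.
A locally finite partition of unity on the metric space $C(Q)$ gives $t_K$.
\done

\head{Proof of Theorem 1} (i) The entries $e_j$ of $\Sigma^{-1/2}\dot\beta^*$
are orthonormal in $\bar H$, and $\dot\beta(\sum_jr_je_j)=\Sigma^{1/2}r$.
Approximate them in $H$, and correct by a matrix close to the identity. This
gives a linear map $r\mapsto h(r)\in H$ with $\dot\beta(h(r))=\Sigma^{1/2}r$
and $\|h(r)\|^2=r^\top Jr$, where $J$ is as close to $I_d$ as we wish.

Fix a finite set $I$, a number $D>\max_I|\psi_0|$, and $M\ge\tau(2D)$. For
large $b$ and $n$, we have $h(r)\in H_{n,b}$ for all $r\in I$. Also
$\sqrt n\{F(\beta_n(h(r)))-F(\beta_0)\}\to\psi_0(r)$. Clip
$\sqrt n\{\hat\theta-F(\beta_0)\}$ to $[-D,D]$. Pass to a subsequence that
attains the liminf and along which this statistic converges in law under each
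$P_{n,h(r)}$, $r\in I$. By local asymptotic normality and the asymptotic
representation theorem (van der Vaart (1998), Theorem 9.3), the limit laws are
those of one randomized rule in the experiment $\{N(r,J^{-1}):r\in I\}$.
Jensen's inequality removes the randomization. Hence
\[
\liminf_n\mathcal R_{n,b,M}(\hat\theta)\ge
R_I(\psi_0)-\tau(2D)\,\|N(0,J^{-1})-N(0,I_d)\|_{TV}.
\]
Let $J\to I_d$ and apply Lemma A1.

(ii) Take any $h_n\in H_{n,b}$. Along a subsequence,
$\sqrt n(\beta_n(h_n)-\beta_0)\to\Sigma^{1/2}r$ for some $r$, and
$X_n\equiv\Sigma^{-1/2}\sqrt n(\hat\beta-\beta_0)\overset d\to X\equiv r+Z$.
We have $\hat\chi_n(z)=(S_{X_n}\psi_n)(\Sigma^{-1/2}\hat\Sigma^{1/2}z)$. By
(\ref{psin}) and the continuity of $A_K$, the error
$\sqrt n\{\hat\theta_K-F(\beta_n(h_n))\}$ converges in law to
\[
\psi_0(X)+A_K(S_X\psi_0)-\psi_0(r)
=\frac1{(2K)^d}\int_{\|u-X\|_\infty\le K}e_u\,du,
\]
where $e_u\equiv t_K(S_u\psi_0,X-u)-(S_u\psi_0)(r-u)$. If
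$\|u-r\|_\infty\le K+K^{2/3}$, then $r-u\in Q$, so that
$\E\,\ell(e_u)\le R^*+1/K$. Other values of $u$ enter the integral only if
$\|Z\|_\infty>K^{2/3}$, and $|e_u|\le C(K+\|Z\|)$ on the domain of
integration. By Jensen's inequality, the limiting risk is at most
\[
(1+K^{-1/3})^d(R^*+1/K)
+\E\big[\tau(C(K+\|Z\|))1\{\|Z\|_\infty>K^{2/3}\}\big].
\]
This does not depend on $r$, $b$ or $M$, and tends to $R^*$ by Assumption 3.
Together with (i), this proves the limit. In the normal model, $\hat\chi_n$
stays in a compact set, so the normalized error is at most $C_K+C\|Z\|$ in
absolute value. The losses are then uniformly integrable, and no truncation is
needed. \done\bigskip

We now prepare for Theorems 2 and 3. Choose orthonormal coordinates
$(y,z)\in\R^{d-1}\times\R$ with the last axis along $\Sigma^{-1/2}\mathbf 1$.
Translation equivariance gives
\begin{equation}
\psi(y,z)=\eta(y)+\alpha z,\qquad\alpha>0,\qquad L^2=\lambda^2+\alpha^2,
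\label{split}
\end{equation}
where $\lambda$ is the Lipschitz constant of $\eta$. Put
$\bar\ell(t)\equiv\E\,\ell(t+\alpha N)$, so that $V=\E\,\bar\ell(\lambda N)$.
Since $\ell$ is even, convex and not affine,
\begin{equation}
\bar\ell\text{ is even and }C^2,\qquad\bar\ell''>0,\qquad
\bar\ell(t)+|\bar\ell'(t)|+\bar\ell''(t)\le Ce^{C|t|}. \label{smooth}
\end{equation}
The risk of $T(y)+\alpha z$ for $\psi$ under $\ell$ equals the risk of $T$ for
$\eta$ under $\bar\ell$. Hence, if $B(c)=R^*$, then $\eta+c$ is minimax for
$\eta$ under $\bar\ell$, with maximal risk $R^*$.

Lemmas A2--A4 concern the following general situation. The map
$\eta:\R^k\to\R$ is Lipschitz, the loss $\bar\ell$ satisfies (\ref{smooth}),
and the rule $T=\eta(\cdot+u)+c$ is minimax for $\eta$ under $\bar\ell$. Let
$\rho(r)$ be its risk and $\rho^*\equiv\sup_r\rho(r)$. For a probability
measure $\pi$ on $\R^k$, put
\[
D_r(x)\equiv\bar\ell'(T(x)-\eta(r))\phi(x-r),\qquad
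D_\pi\equiv\int D_r\,\pi(dr).
\]

\head{Lemma A2} \textit{For each $\eps>0$, there is a finitely supported
probability measure $\pi_\eps$ on $\{r:\rho(r)\ge\rho^*-\eps\}$ such that
$\int|D_{\pi_\eps}(x)|dx\le\eps$.}

\head{Proof} Otherwise the convex hull of $\{D_r:\rho(r)\ge\rho^*-\eps\}$
misses the ball of radius $\eps$ in $L_1(\R^k)$. The Hahn--Banach theorem then
gives a measurable $v$ with $|v|\le1$ and $\int vD_r\ge\eps$ for all these $r$.
Since $|T(r+Z)-\eta(r)|\le C(1+\|Z\|)$, Taylor's theorem bounds the risk of
$T-tv$, for $0<t\le1$, by
\[
\rho(r)-t\int vD_r+Ct^2.
\]
Also $\int|D_r|\le C$, and the constants do not depend on $r$. The maximal risk
of $T-tv$ is thus at most $\rho^*+Ct^2+\max\{-t\eps,\,Ct-\eps\}$. For small $t$
this contradicts minimaxity. \done

\head{Lemma A3} \textit{If $u=0$, then $c=0$.}

\head{Proof} Suppose that $c\ne0$. Changing the signs of $\eta$ and $c$ if
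necessary, assume $c>0$. Write $\pi=\pi_\eps$, and for $j\in\mathbb Z^k$ let
$Q_j=j+[0,1)^k$ and $p_j=\pi(Q_j)$. By (\ref{smooth}) and the Gaussian decay,
the Lipschitz constants of $D_r$ on the cubes $Q_j$ have a sum bounded
uniformly in $r$. The same bound holds for $D_\pi$. Comparing $D_\pi$ with its
averages over subcubes of side $\delta=\eps^{1/(k+1)}\le1$, we obtain
\begin{equation}
\sum_j\sup_{Q_j}|D_\pi|\le\delta^{-k}\eps+C\delta\le C\eps^{1/(k+1)}.
\label{cubes}
\end{equation}

For $\gamma\in(0,1]$, define
\[
w(x)\equiv\Big(\sum_jp_je^{-\gamma\|x-j\|}\Big)^{-1},\qquad
W\equiv\sum_jp_j^2w(j),\qquad C_\gamma\equiv\sum_je^{-\gamma\|j\|}.
\]
Below, $C$ and $\kappa$ depend on neither $\gamma$ nor $\eps$. Since
$\sum_j1/w(j)=C_\gamma$, the Cauchy--Schwarz inequality gives
$W\ge1/C_\gamma$. Since $p_jw\le e^{\sqrt k}$ on $Q_j$, (\ref{cubes}) gives
\begin{equation}
\int D_\pi w\,d\pi\le C\eps^{1/(k+1)}. \label{small}
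\end{equation}
On the other hand, write $\Delta=\eta(x)-\eta(r)$. Exchanging $x$ and $r$ shows
that
\begin{align*}
2\int D_\pi w\,d\pi
={}&\iint\{\bar\ell'(\Delta+c)-\bar\ell'(\Delta-c)\}\,w(x)\,\phi(x-r)\,
\pi(dx)\pi(dr)\\
&+\iint\bar\ell'(c-\Delta)\{w(r)-w(x)\}\,\phi(x-r)\,\pi(dx)\pi(dr).
\end{align*}
The first integrand is positive, and $\log w$ is $\gamma$-Lipschitz. Keeping
only pairs in a common cube, we see that the first integral is at least
$\kappa W$ for some $\kappa>0$. Next,
\[
|w(r)-w(x)|\le\gamma\|x-r\|e^{\|x-r\|}\sqrt{w(x)w(r)}.
\]
So there is a fixed summable $G\ge0$ on $\mathbb Z^k$ such that the second
integral is bounded in absolute value by
\[
\gamma\sum_{i,j}G(i-j)\,p_i\sqrt{w(i)}\,p_j\sqrt{w(j)}\le C\gamma W.
\]
Fix $\gamma$ with $C\gamma\le\kappa/2$. Then
$\int D_\pi w\,d\pi\ge\kappa/(4C_\gamma)$ for all $\eps$, which contradicts
(\ref{small}). \done\bigskip

Let $J$ be a vector-valued Lipschitz map on $\R^k$ with first component $\eta$,
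and let $\mathcal K$ be the closure of $\{S_rJ:r\in\R^k\}$. By the
Arzel\`a--Ascoli theorem, $\mathcal K$ is a compact metrizable space. It is
invariant under each $S_y$, and $S_yS_r=S_{y+r}$. The map
$\chi\mapsto\E\,\bar\ell(\chi_1(Z+u)+c)$ is continuous on $\mathcal K$ and
equals $\rho(r)$ at $S_rJ$. Hence it is at most $\rho^*$ on $\mathcal K$.

\head{Lemma A4} \textit{There is a random element $\chi$ of $\mathcal K$,
independent of $Z$, such that $e\equiv\chi_1(Z+u)+c$ satisfies, almost surely,}
\[
\text{(a) }\ \E[\bar\ell(e)\mid\chi]=\rho^*,\qquad
\text{(b) }\ \E[\bar\ell'(e)\mid S_Z\chi]=0.
\]

\head{Proof} Let the law of $\chi$ be a weak limit point, as $\eps\to0$, of
the law of $S_rJ$ with $r\sim\pi_\eps$. Then (a) follows from the continuity
just noted. For continuous $\Psi:\mathcal K\to\R$, the map
$\chi\mapsto\E[\bar\ell'(\chi_1(Z+u)+c)\Psi(S_Z\chi)]$ is continuous. Its
integral under the law of $S_rJ$ is $\int D_{\pi_\eps}(x)\Psi(S_xJ)dx$, which
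tends to zero. So $\E[\bar\ell'(e)\Psi(S_Z\chi)]=0$ for all continuous $\Psi$.
A finite signed measure on $\mathcal K$ is determined by its integrals of
continuous functions, and (b) follows. \done

\head{Proof of Theorem 3} The proof of Lemma 1 gives $R(\eta)\ge\lambda^2$.
For the converse, apply Lemma A4 with $J=\eta$ and $\bar\ell(t)=t^2$. By
Rademacher's theorem, $G\equiv\nabla\chi(Z+u)$ exists almost surely, and
$\|G\|\le\lambda$. Moreover $G_j=\Psi_j(S_Z\chi)$, where
\[
\Psi_j(\chi)\equiv\limsup_{n\to\infty}n\{\chi(u+\mathbf e_j/n)-\chi(u)\}
\]
is bounded and Borel, and $\mathbf e_j$ is the $j$-th unit vector. By (b),
$\E e=0$ and $\E[eG]=0$. The two differentiations below are justified by
dominated convergence, because $\chi$ is $\lambda$-Lipschitz and $\chi(0)=0$.

First we vary the scale. By homogeneity,
$(S_r\eta)(\sigma\,\cdot)/\sigma=S_{r/\sigma}\eta$ for $\sigma>0$, so
$\mathcal K$ is invariant under this rescaling. By (a), for almost every
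$\chi$, the map
\[
\sigma\mapsto\E\big[\{\chi(\sigma(Z+u))/\sigma+c\}^2\,\big|\,\chi\big]
\]
is maximized at $\sigma=1$. Differentiating and averaging over $\chi$ gives
$\E[e\{G^\top(Z+u)-e+c\}]=0$. Hence
\begin{equation}
\E e^2=\E[e\,G^\top Z]. \label{scale}
\end{equation}

Next we vary the location. Apply (b) with the test function $\Psi_j\circ S_y$
and shift the Gaussian variable. For every $y\in\R^k$,
\[
0=\E[e\,\Psi_j(S_{Z+y}\chi)]
=\E\big[\{\chi(Z+u-y)+c\}\exp(y^\top Z-\|y\|^2/2)\,G_j\big].
\]
Differentiating in $y_j$ at $y=0$ gives $\E[eZ_jG_j]=\E G_j^2$. Summing over
$j$ and using (\ref{scale}), we conclude that
\[
R(\eta)=\E e^2=\E\|G\|^2\le\lambda^2.\qquad\blacksquare
\]

\head{Proof of Theorem 2} Part (i) follows from the reduction (\ref{split})
and Lemma A3. In (ii), $B(0)=V$ implies $R^*=B^*$ by Lemma 1. Conversely, let
$R^*=B^*$. By Lemma 1 and (i), $B(0)=R^*$, so it remains to show that
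$R^*\le V$. For squared error loss this is Theorem 3 applied to $\psi$.

Now let $\tilde g_0$ be difference-sublinear. In (\ref{split}) we then have
$\eta=\eta_1-\eta_2$, with $\eta_1,\eta_2$ convex and Lipschitz. Apply Lemma A4
with $J=(\eta,\eta_1+\eta_2)$, $u=0$, $c=0$ and $\rho^*=R^*$. For each
$\chi=(\chi_1,\chi_2)\in\mathcal K$, the maps $\chi_2\pm\chi_1$ and $\chi_2$
are convex.

\textit{Step 1: a center for each $\chi\in\mathcal K$.} Let
$\sigma(z)\equiv\lim_{t\to\infty}\chi_2(tz)/t$ be the recession function of
$\chi_2$. It is sublinear, it is the same for all $S_y\chi$, and
$\chi_2(x+z)-\chi_2(x)\le\sigma(z)$ for all $x$ and $z$. The set
$U\equiv\{z:\sigma(z)+\sigma(-z)=0\}$ is a subspace. For $z\in U$, the last
inequality, used for both $z$ and $-z$, is an equality. The recession functions
of $\chi_2\pm\chi_1$ are sublinear with sum $2\sigma$. Hence they too are odd
on $U$, and the same argument applies to them. It follows that for some
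$q\in U$ with $\|q\|\le\lambda$,
\begin{equation}
\chi_1(x+z)=\chi_1(x)+q^\top z\quad\text{and}\quad S_z\chi=\chi,
\qquad\text{for all }x\in\R^k,\ z\in U. \label{lin}
\end{equation}

Let $p\equiv\E\nabla\sigma(Z)$. By subadditivity,
$z^\top\nabla\sigma\le\sigma(z)$ almost everywhere. Equality almost everywhere
makes $\sigma$ affine along $z$, and so holds exactly when $z\in U$. Hence the
convex map $\chi_2(x)-p^\top x$ is constant along $U$, and its recession
function is positive on $U^\perp\setminus\{0\}$. It therefore grows at least
linearly on $U^\perp$. Let $\mu(\chi)$ be the mean of the probability density
on $U^\perp$ proportional to $\exp(p^\top x-\chi_2(x))$, with $\mu(\chi)=0$ if
$U^\perp=\{0\}$. With $\Pi$ the orthogonal projection on $U^\perp$,
\begin{equation}
\mu(S_y\chi)=\mu(\chi)-\Pi y. \label{center}
\end{equation}
By (\ref{lin}) and (\ref{center}), the map $\chi^*\equiv S_{\mu(\chi)}\chi$ is
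the same for all $S_y\chi$. It determines $U$ and $q$. All these objects are
Borel in $\chi$: they are formed by limits and integrals, and $U$ is the kernel
of the covariance matrix of $\nabla\sigma(Z)$.

\textit{Step 2: conditioning.} Let $\chi$ now be the random element of Lemma
A4. Put $r\equiv-\mu(\chi)$, so that $\chi=S_r\chi^*$. Both $\chi^*$ and
$r+\Pi Z=-\mu(S_Z\chi)$ are functions of $S_Z\chi$. By (b),
\begin{equation}
\E[\bar\ell'(e)\mid\chi^*,\,r+\Pi Z]=0. \label{cond}
\end{equation}
Condition on $\chi^*$. Let $\zeta$ be its first component, and $\pi$ the
conditional law of $r$, a probability measure on $U^\perp$. By (\ref{lin}),
\[
e=\zeta(r+\Pi Z)-\zeta(r)+q^\top Z,
\]
and $r$, $\Pi Z$ and $q^\top Z$ are conditionally independent. The map
$\varrho(t)\equiv\E\,\bar\ell'(t+\|q\|N)$, with $q$ held fixed, is odd and
strictly increasing. For almost every $\chi^*$, (\ref{cond}) gives
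\begin{equation}
\int\varrho(\zeta(x)-\zeta(r))\,e^{-\|x-r\|^2/2}\,\pi(dr)=0 \label{harm}
\end{equation}
for almost every $x\in U^\perp$. The integrand is bounded and continuous, so
(\ref{harm}) holds for every $x\in U^\perp$. Multiply it by $\arctan\zeta(x)$,
integrate with respect to $\pi(dx)$, and symmetrize:
\[
\iint\varrho(\zeta(x)-\zeta(r))\{\arctan\zeta(x)-\arctan\zeta(r)\}
e^{-\|x-r\|^2/2}\,\pi(dx)\pi(dr)=0.
\]
The integrand is positive unless $\zeta(x)=\zeta(r)$. So $\zeta$ is
$\pi$-almost surely constant, and then (\ref{harm}) shows that it is constant
on $U^\perp$. Thus $e=q^\top Z$ almost surely. By (a),
$R^*=\E\,\bar\ell(q^\top Z)\le\E\,\bar\ell(\lambda N)=V$. \done

\head{Proof of Corollary 1} (i) In (\ref{split}), $y$ is a scalar, so
$|\eta(r+N)-\eta(r)|\le\lambda|N|$. Hence
$B(0)\le\E\,\bar\ell(\lambda N)=V$, and Lemma 1 applies.

(ii) Here $\psi(x)=\max_{j\in A}p_j^\top x$ with linearly independent $p_j$,
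and we may assume $\|p_1\|=\|p_2\|=\|p_3\|=L$. Let $M(x)$ and $m(x)$ be the
maximum and the median of $p_1^\top x,p_2^\top x,p_3^\top x$. Set
$p_j^\top r=0$ for $j\le3$ and let the other $p_j^\top r$ tend to $-\infty$.
This gives $B(0)\ge\E\,\ell(M(Z))$. The minimum of the three variables has the
law of $-M(Z)$, so
\begin{equation}
2\,\E\,\ell(M(Z))+\E\,\ell(m(Z))=3V. \label{three}
\end{equation}

We bound the median term by a standard martingale embedding. Let $W$ be a
Brownian motion in $\R^d$, independent of $N$. Since $m$ is odd and Lipschitz,
$m(W_1)=\int_0^1G_t^\top dW_t$ with $G_t=\E[\nabla m(W_1)\mid W_t]$. For $t<1$,
$G_t$ is a convex combination of $p_1,p_2,p_3$ with positive weights. Hence
$\Gamma\equiv L^2-\int_0^1\|G_t\|^2dt>0$. The exponential martingale identity
$\E\exp\{ivm(W_1)+v^2(L^2-\Gamma)/2\}=1$, $v\in\R$, shows that
$m(W_1)+\sqrt\Gamma N$ has law $N(0,L^2)$. As $\ell$ is convex and not affine,
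Jensen's inequality in $N$ is strict, and $\E\,\ell(m(Z))<V$. By (\ref{three}),
$B(0)\ge\E\,\ell(M(Z))>V$. Theorem 2(ii) gives $R^*<B^*$.

Finally, suppose that $\psi(\cdot+u)+c$ is minimax under squared error loss. By
Theorem 3, its maximal risk is $L^2$. Letting the $j$-th term dominate gives
the limiting risk $L^2+(p_j^\top u+c)^2$ for $j\le3$, so $p_j^\top u+c=0$ for
these $j$. The configuration used above then gives the limiting risk
$\E M(Z)^2>L^2$, a contradiction. \done\bigskip

Let $\rho_N(m)$ be the minimax mean squared error for $\mu\in[-m,m]$ based on
$\mu+N$. A least favorable prior exists, and its posterior mean is a bounded,
continuous, nondecreasing minimax rule. The uniform prior on $\{-m,m\}$ has
Bayes risk $m^2\omega(m)$, and it is least favorable for $m\le1.05$ (Casella
and Strawderman (1981)). Suprema such as the one in the next lemma appear in
Donoho and Liu (1991).

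\head{Lemma A5} \textit{We have $\sup_{m>0}\rho_N(m)/m=\xi>0.462$.}

\head{Proof} The map $\rho_N(m)$ is nondecreasing. By rescaling and adding
noise, $\rho_N(m)/m^2$ is nonincreasing. So $\rho_N$ is continuous. The best
linear rule gives $\rho_N(m)\le m^2/(1+m^2)$. Hence the supremum, say $\xi'$,
is attained at some $m_*$. We have $\xi'\ge\xi$, and it suffices to show that
$m_*\le1.05$.

Give $\mu$ the least favorable prior on $[-m_*,m_*]$, and let $M(\gamma)$ be
the Bayes risk based on $\sqrt\gamma\mu+N$. Then
$M(\gamma)\le\rho_N(m_*\sqrt\gamma)/\gamma\le\xi'm_*/\sqrt\gamma$, with
equality at $\gamma=1$. By Guo, Wu, Shamai and Verd\'u (2011, Proposition 9),
$M$ is differentiable and $M'(1)=-\E[\operatorname{Var}(\mu\mid\mu+N)^2]$.
Therefore $M(1)/2=-M'(1)\ge M(1)^2$, that is, $\rho_N(m_*)\le1/2$. If
$m_*>1.05$, it follows that
\begin{equation}
\xi^2\le\rho_N(m_*)\cdot\frac{\rho_N(m_*)}{m_*^2}\le\frac{\omega(1.05)}2.
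\label{contra}
\end{equation}

To refute (\ref{contra}), note that
\[
h(u)\equiv\sech(m\sqrt u)=\prod_{j\ge1}
\Big(1+\frac{4m^2u}{(2j-1)^2\pi^2}\Big)^{-1}
\]
is completely monotone. By the remainder formula for Hermite interpolation,
the cubic tangent to $h$ at $3\pm\sqrt6$ lies below $h$ on $[0,\infty)$.
Likewise, the quartic equal to $h$ at $0$ and tangent at $5\pm\sqrt{10}$ lies
above $h$. The Gauss--Hermite rules with four and five nodes integrate these
polynomials in $N^2$ exactly. Hence
\[
\sum_\pm\frac{3\pm\sqrt6}6\,h(3\mp\sqrt6)\le\E\sech(mN)\le
\frac8{15}+\sum_\pm\frac{7\pm2\sqrt{10}}{30}\,h(5\mp\sqrt{10}).
\]
The left side exceeds $0.7964$ at $m=0.8$, and the right side is below $0.7379$
at $m=1.05$. So $\omega(0.8)>0.578$ and $\omega(1.05)<0.426$. Then $\xi>0.462$
and $\xi^2>0.213>\omega(1.05)/2$, contradicting (\ref{contra}). \done

\head{Proof of Theorem 4} \textit{Upper bound.} We compare two mixtures, as in
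Lepski, Nemirovski and Spokoiny (1999). Fix $r$ and let
$b\equiv\E\psi(r+Z)-\psi(r)$. The Gaussian Poincar\'e inequality and Lemma 1
give $\operatorname{Var}\psi(r+Z)\le L^2\le R^*$. So the plug-in risk at $r$ is
at most $R^*+b^2$.

Fix $m>0$ and let $v=2m\sqrt{2/d}$. Take the mean vector to be $\sqrt v\,r$ or
$\sqrt v(r+Z')$ with equal probabilities, where $Z'$ is an independent copy of
$Z$. Let $Y$ equal $\sqrt v\,\psi(r)$ in the first case and
$\sqrt v(\psi(r)+b)$ in the second. By homogeneity, the target is within
$\sqrt{vR^*}$ of $Y$ in $L_2$. In the two cases the observation has the
densities $p_0$ and $p_1$ of $N(\sqrt v\,r,I_d)$ and $N(\sqrt v\,r,(1+v)I_d)$.
The Bayes risk for $Y$ is $vb^2\omega_d/4$, where
$\omega_d\equiv\int2p_0p_1/(p_0+p_1)$ depends only on $d$ and $m$. By
Minkowski's inequality,
\[
vb^2\omega_d/4\le(1+\sqrt v)^2R^*.
\]
Under $p_0$, $\log(p_1/p_0)\overset d\to N(-2m^2,4m^2)$. This is the law of the
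log likelihood ratio of $N(m,1)$ to $N(-m,1)$ under the latter, so
$\omega_d\to\omega(m)$. Therefore, uniformly in $\psi$,
\[
B^*/R^*\le B(0)/R^*\le1+(1+o(1))\frac{\sqrt{2d}}{m\,\omega(m)}.
\]
It remains to choose $m$ with $m\,\omega(m)=\xi$.

\textit{Lower bound.} Let $k=d-2$. Choose orthonormal coordinates
$(x,t,z)\in\R^k\times\R\times\R$, with the last axis along $\mathbf 1$. Let $f$
be the identity, $\beta_0=0$, $\Sigma=I_d$, and
\[
g=\eta(x,t)+z/\sqrt d,\qquad\eta(x,t)\equiv\min\{\|x\|^2,t^2\}/t,\qquad
\eta(x,0)\equiv0.
\]
The map $\eta$ is homogeneous, directionally differentiable, and
$\sqrt5$-Lipschitz as a function of $(\|x\|,t)$. So Assumption 1 holds and
$\psi=g$. At $(x,t)=(0,\pm\sqrt k)$, the plug-in bias is $\pm\sqrt k+O(1)$.
Hence $B^*\ge(1-o(1))k$, and it suffices to prove
\begin{equation}
R^*\le(\xi+o(1))\sqrt{k/2}. \label{need}
\end{equation}
Replacing $t$ and $z$ by their observed values changes the target by $O(1)$ in
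$L_2$. These values are independent of the observation $X\sim N(x,I_k)$. So it
suffices to attain (\ref{need}) for $\eta(x,t)$ with $t$ known, uniformly and
measurably in $t$. The case $t=0$ is trivial, and by symmetry we take $t>0$.

Put $\sigma=\sqrt{2k}$, $Y=(\|X\|^2-k)/\sigma$, $\mu=\|x\|^2/\sigma$ and
$m=t^2/(2\sigma)$. Then $Y$ has mean $\mu$ and variance $1+4\mu/\sigma$, and
$\eta=\sqrt{\sigma/(2m)}\min\{\mu,2m\}$. Given $\eps>0$, we construct
nondecreasing maps $\delta_m:\R\to[0,2m]$ such that, for all large $k$,
\begin{equation}
\E\big(\delta_m(Y)-\min\{\mu,2m\}\big)^2\le(\xi+\eps)m
\quad\text{for all }m>0,\ \mu\ge0. \label{ramp}
\end{equation}
This gives (\ref{need}). Since $Y$ is stochastically increasing in $\mu$, the
left side of (\ref{ramp}) is nonincreasing for $\mu\ge2m$. So we may assume
$\mu\le2m$.

For $m\notin[1/2,2]$, clip $m+m^2(Y-m)/(1+m^2)$ to $[0,2m]$. The risk is at
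most $m^2/(1+m^2)+8m/\sigma\le(0.4+8/\sigma)m$, which suffices. For
$m\in[1/2,2]$, round $m$ up to a point $m'\le m+\eps/4$ of a fixed finite grid,
and clip the Gaussian minimax rule for $[0,2m']$ to $[0,2m]$. As
$Y-\mu\overset d\to N(0,1)$ uniformly in $\mu\le4$, Lemma A5 bounds the risk by
$\xi m'+o(1)$, uniformly. This proves (\ref{ramp}). \done

\head{Proof of Theorem 5} Write $a=a_d$ and $w=w_d$, and note that
$w=\sqrt{\log\log d}+o(1)$. Here $\psi(x)=\max_jx_j$. By equivariance and
symmetry, the risks of the plug-in rules and of $T_d$ may be computed at points
with $r_1=\max_jr_j=0$. Let $X=r+Z$ and $M\equiv\max_jZ_j$. Recall that
$\E M=a+o(1)$ and $\E M^4=O(a^4)$.

The plug-in error lies between $Z_1$ and $M$ and has variance at most one. As
$r$ varies, its mean has infimum $0$ and maximum $\E M$. Hence
$0\le B^*-(\E M)^2/4\le1$, which gives the expansion of $B^*$.

\textit{Lower bound for $R^*$.} We use the truncated second moment method
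(Ingster and Suslina (2003)). Let $t=a-w$. With equal probabilities, take the
mean vector to be $0$, or $t\mathbf e_j$ with $j$ uniform. The likelihood ratio
of the second case to the first is $\Lambda=d^{-1}\sum_je^{tX_j-t^2/2}$. With
$\E_0$ denoting expectation in the first case, the Bayes risk is
\[
\frac{t^2}4\,\E_0\frac{2\Lambda}{1+\Lambda}\ge
\frac{t^2}4\big(1-\E_0|\Lambda-1|\big).
\]
Let $\tilde\Lambda$ keep only the terms with $X_j\le a$. Then
$\E_0(\Lambda-\tilde\Lambda)=\Phi(-w)\le1/(aw)$, and for large $d$,
\[
\operatorname{Var}_0\tilde\Lambda\le\frac{e^{t^2}\Phi(a-2t)}d
\le\frac{e^{-w^2}}{2t-a}=O(a^{-3}).
\]
So $\E_0|\Lambda-1|=o(1/a)$, and $2\sqrt{R^*}\ge a-w-o(1)$.

\textit{Risk of $T_d$.} Put $\eps=w^{-1/2}$, $c=(a+w)/2$, $\nu=(a-w)/2$ and
$Y=\max_{j\ge2}X_j$. There are three cases.
\begin{itemize}
\item If $X_1$ leads by more than $\eps$, the loss is $Z_1^2$.
\item If the lead is at most $\eps$, then $Z_1\le Y+\eps$, and the loss is at
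most $(|Y-c|+\eps)^2$.
\item If another entry leads by more than $\eps$, then $Z_1\le Y$, and the loss
is $Y^2$. This is at most $(Y-c)^2$ unless $Y>c/2$.
\end{itemize}
Let $E$ be the exceptional event in the third case. For $x\ge c/2$ and
$r_j\le0$,
\[
P\{X_j>x\}\le e^{-\eps(c/2-\eps)}P\{X_j>x-\eps\}.
\]
Apply this conditionally on the other entries, with
$x=\max\{c/2,\max_{i\ne j}X_i+\eps\}$. Since $X_j>x-\eps$ makes $X_j$ the
leader, summing over $j$ gives $P(E)\le e^{-\eps(c/2-\eps)}$. On $E$ we have
$0<Y\le M$, so $\E[Y^21_E]\to0$ by the Cauchy--Schwarz inequality. As $Y$ and
$Z_1$ are independent, the risk is, uniformly in $r$, at most
\[
1+o(1)+\E\,q(Y)^2,\qquad q(y)\equiv(|y-c|+\eps)\sqrt{\Phi(y+\eps)}.
\]
For $y\ge w-2\eps$, we have $q(y)\le\nu+3\eps+(y-a)_+$. For $y\le w-2\eps$ and
large $d$, the fact that $\phi/\Phi$ is decreasing gives
\[
(\log q)'(y)\ge-\frac1\nu+\frac{\phi(w-\eps)}2
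=-\frac1\nu+\frac{e^{\sqrt w-\eps^2/2}}{2\sqrt{2\pi}\,a}>0.
\]
So the bound on $q$ holds for all $y$. Finally,
$\E(Y-a)_+^2\le d\,\E(N-a)_+^2\to0$. By Minkowski's inequality, the square root
of the maximal risk of $T_d$ is at most $\nu+o(1)$, which matches the lower
bound. \done

\end{document}
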